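\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cir}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\q}{\mathfrak q}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\subjclass[2020]{35Q55, 35L71, 35Q60}
\keywords{Inertial Landau-Lifshitz-Gilbert equation, wave maps, Schr\"odinger maps, zero-inertia limit, critical Besov space}
\title[Inertial Landau-Lifshitz-Gilbert equation]{The zero-inertia limit for the inertial Landau-Lifshitz-Gilbert equation in the critical Besov space}
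\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $n\ge3$, small data in the critical Besov space give global solutions of the inertial Landau-Lifshitz-Gilbert equation, with bounds independent of the inertia, the damping and the precession. The solutions depend continuously on these three parameters in the critical norm. In particular, as the inertia vanishes they converge to solutions of the Landau-Lifshitz-Gilbert equation or to Schr\"odinger maps. No compatibility condition on the initial velocity is needed.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the inertial Landau-Lifshitz-Gilbert equation
\begin{align}\label{eq:iLLG}
\begin{split}
&\e^2(\p_t^2m+|\p_tm|^2m)+\alpha\,\p_tm-\beta\, m\times\p_tm=\Delta m+|\nabla m|^2m,\\
&m(0)=m_0,\qquad \e\p_tm(0)=m_1,
\end{split}
\end{align}
for $m:[0,\infty)\times\R^n\to\cir^2$. The inertia $\e^2$, the damping $\alpha$ and the precession $\beta$ range over
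\[\mathcal P=\{(\e,\alpha,\beta):\e\ge0,\ \alpha\ge0,\ \beta\in\R\}\setminus\{0\}.\]
When $\e=0$ the second initial condition is dropped. The inertial term describes magnetization on very short time scales \cite{CRW}. It produces fast nutation waves, which have been observed in experiments \cite{Nee}.

The family \eqref{eq:iLLG} contains wave maps ($\alpha=\beta=0$) and the Landau-Lifshitz-Gilbert (LLG) equation ($\e=0$). The latter includes Schr\"odinger maps ($\alpha=0$) and the harmonic map heat flow ($\beta=0$). Global well-posedness for small data in the critical Besov space is due to Tataru \cite{Ta1,Ta2} for wave maps, and to Bejenaru \cite{Bej2} and Ionescu-Kenig \cite{IK} for Schr\"odinger maps with $n\ge3$. For these two equations the critical Sobolev space has also been reached \cite{Tao,BIKT}. Guo and Huang \cite{GH} treated the LLG equation in the critical Besov space uniformly in the damping, and obtained the inviscid limit.

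Much less is known about the passage from $\e>0$ to $\e=0$. McGahagan \cite{McG} used the case $\alpha=0$ to construct Schr\"odinger maps, locally in time and at high regularity. The limit from damped wave maps to the heat flow was studied for smooth data in \cite{JLTZ}. For $\e\beta\neq0$ we know of no well-posedness result at critical regularity, even with fixed parameters. We prove such a result uniformly on $\mathcal P$, and we justify the limit $\e\to0$ in the critical norm.

In the stereographic coordinate $z=(m^1+im^2)/(1+m^3)$, and with $\gamma=\alpha-i\beta$, equation \eqref{eq:iLLG} reads
\begin{align}\label{eq:z}
\e^2\p_t^2z+\gamma\p_tz-\Delta z=\frac{2\bar z}{1+|z|^2}\big(\e^2(\p_tz)^2-\nabla z\cdot\nabla z\big).
\end{align}
Rescaling $t$ and $x$ changes the parameters, but preserves the size of $(z,\e\p_tz)$ in
\[\cB=\dot B^{n/2}_{2,1}(\R^n)\times\dot B^{n/2-1}_{2,1}(\R^n).\]
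This is therefore the critical space for the whole family. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $p\in\cir^2$. There are $\delta,C>0$, depending only on $n$, with the following properties. Let $(\e,\alpha,\beta)\in\mathcal P$, $|m_0|=1$, $m_0\cdot m_1=0$ and $\norm{(m_0-p,m_1)}_\cB\le\delta$.

(1) Equation \eqref{eq:iLLG} has a global solution with $(m-p,\e\p_tm)\in C([0,\infty);\cB)$. The map from $(m_0-p,m_1)\in\cB$ to $(m-p,\e\p_tm)\in L^\infty([0,\infty);\cB)$ is Lipschitz with constant $C$. It sends $H^\infty$ data to $H^\infty$ solutions, so it is the unique continuous extension of the classical solution map.

(2) For every $T>0$, the map
\[(\e,\alpha,\beta,m_0,m_1)\mapsto m-p\in C([0,T];\dot B^{n/2}_{2,1})\]
is continuous. In particular, if $\gamma\ne0$ and $\e\to0$, then $m$ converges in this norm to the solution of the LLG equation with datum $m_0$. For $\alpha=0$ the limit is a Schr\"odinger map.
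\end{thm}

In (2) the initial velocity is $m_1/\e$. Thus the kinetic energy need not tend to zero, yet the limit does not depend on $m_1$. Setting $\e=0$ in the theorem recovers the uniform well-posedness and the inviscid limit of \cite{GH}. The proof applies equally to real-analytic K\"ahler targets. It does not cover $n=2$ or the critical Sobolev space.

We follow the strategy of Guo and Huang \cite{GH}. It combines directional smoothing and maximal function estimates \cite{IK}, the null identity used in \cite{Bej1}, and an $X^{0,1}$-structure, that is, an $L^2_{t,x}$ bound on the forcing term. All estimates are made uniform in the damping. The strategy suits \eqref{eq:z} because the null identity does not see the first-order term $\gamma\p_t$.

Three further difficulties arise. First, the dispersion relation has a second branch, the nutation branch. At low frequency it must carry a smaller amplitude than the first, and this has to be propagated. Second, the equation is Schr\"odinger-like at low frequency and wave-like at high frequency, so the analytic coefficient in \eqref{eq:z} is hard to place in a single algebra. We show instead that the space of forcing terms is preserved by multiplication by each factor $z$ or $\bar z$. Third, for $n=3$ the $L^2_tL^\infty_x$ estimate fails logarithmically at high frequency, and we need a bilinear substitute.

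Our function spaces augment $V^2$ with local smoothing, an idea which appears in \cite{LST,Bej3}. The bilinear substitute, Lemma \ref{lem:trans}, is a Klein-Gordon analogue of an estimate for the wave equation due to Candy \cite{Ca}, which was applied to wave maps in \cite{CH}. We give a short direct proof. It uses the flux through light cones, as in the work of Wolff \cite{Wo}.

\section{Definitions and Notations}

In Sections 2--4 we assume
\begin{align}\label{eq:normal}
\e=1,\qquad|\gamma|=2,\qquad\alpha>0,\qquad\beta\ge0.
\end{align}
Section 5 removes this restriction. Implicit constants depend only on $n$. We write $L^2=L^2(\R^{1+n})$ and $\norm{\cdot}_2=\norm{\cdot}_{L^2(\R^n)}$. With $D_t=-i\p_t$, put
\begin{gather*}
\cL=\p_t^2+\gamma\p_t-\Delta,\qquad \cL_0=\p_t^2-2i\p_t-\Delta=-L_+L_-,\\
L_\pm=D_t-\om_\pm(D),\qquad\om_\pm(\xi)=1\pm\jb\xi .
\end{gather*}
The null form $\q(u,v)=\p_tu\,\p_tv-\nabla u\cdot\nabla v$ satisfies
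\begin{align}\label{eq:null}
2\q(u,v)=\cL_0(uv)-u\cL_0v-v\cL_0u.
\end{align}

The letters $\la,\mu,\nu,d$ denote dyadic numbers, and $P_\la$ is the Littlewood-Paley projector in $x$. A function has \emph{frequency} $\la$ if its spatial Fourier transform is supported in $|\xi|\sim\la$. We write $\tilde P_\la$ for a smooth cutoff to a larger such annulus. The width of the annulus changes the norms below only by constant factors. Among three frequencies, $\la_{\min}$ and $\la_{\max}$ are the smallest and the largest. Set
\begin{gather*}
c_\la=\min(\la,1),\qquad h_\la=\la c_\la,\qquad \rho^-_\la=1,\qquad\rho^+_\la=c_\la,\qquad d^\pm_\la=h_\la(\rho_\la^\pm)^{-2},\\
b_\la=\la^{n/2}\jb\la^{-1},\qquad \ell_\la=b_\la h_\la^{-1/2}\sim\la^{n/2-1}\jb\la^{-1/2}.
\end{gather*}
For $|\xi|\sim\la$ we have
\[|\nabla\om_\pm|\sim c_\la,\qquad|\om_\pm|\sim d_\la^\pm\les\jb\la,\qquad \rho^\pm_\la d^\pm_\la\le\la,\qquad\jb\la h_\la\sim\la^2.\]

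Fix a sign; we omit it when no confusion can arise. The \emph{modulation} is $|\tau-\om(\xi)|$, and $Q_d,Q_{\le d},Q_{>d}$ are the corresponding smooth projectors. Let
\[\norm g_X=\sum_dd^{1/2}\norm{Q_dg}_{L^2}.\]
For right-continuous $w$, the norm $\norm w_{V^2}$ is the sum of $\sup_t\norm{w(t)}_2$ and the $2$-variation of $t\mapsto e^{-it\om}w(t)$ in $L^2(\R^n)$. An \emph{$r$-atom} is a finite sum $\sum_j1_{I_j}(t)e^{it\om}f_j$ over disjoint intervals, with $\sum_j\norm{f_j}_2^r\le1$. We use the following facts from \cite[Section 2]{HHK}. For $w\in L^2$,
\begin{align}\label{eq:V2}
\norm{Q_{>d}w}_{L^2}\les d^{-1/2}\norm w_{V^2},\qquad\norm w_{V^2}\les\norm w_X,
\end{align}
and $w=\sum a_kw_k$ with $4$-atoms $w_k$ and $\sum|a_k|\les\norm w_{V^2}$.

Let $e$ range over the $2n$ signed coordinate vectors. The norm of $L^{r,s}_e$ is the $L^r$ norm in $x\cdot e$ of the $L^s$ norm in the other variables, including $t$. Choose multipliers $\Pi_e$, smooth and homogeneous of degree zero, such that $\sum_e\Pi_e=I$ and $\xi\cdot e\ges|\xi|$ on the support of $\Pi_e$. For functions in $L^2$ of frequency $\la$ define
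\begin{align*}
\norm w_{W^\pm_\la}&=\norm w_{V^2_\pm}+c_\la^{1/2}\sum_e\norm{\Pi_ew}_{L^{\infty,2}_e},\\
\norm f_{(W_\la^\pm)'}&=\sup\{|\jb{f,w}|:\norm w_{W^\pm_\la}\le1\},\\
\norm u_{U^\pm_\la}&=\norm{L_\pm u}_{(W^\pm_\la)'}\qquad(L_\pm u\in L^2),\\
\norm f_{N_\la}&=\sum_\pm(\rho^\pm_\la)^{-1}\norm f_{(W^\pm_\la)'}+h_\la^{-1/2}\norm f_{L^2}.
\end{align*}
The last term is the $X^{0,1}$-structure. The main spaces are given by
\[\norm f_N=\sum_\la b_\la\norm{P_\la f}_{N_\la},\qquad\norm u_S=\norm{\cL_0u}_N.\]
For $u\in S$ we also require $u=\sum P_\la u$ and $P_\la u\in H^2(\R^{1+n})$.

Call $u\in S$ \emph{normalized at frequency $\la$} if it has frequency $\la$ and $b_\la\norm{\cL_0u}_{N_\la}\le1$. Define $u^\pm=\pm(2\jb D)^{-1}L_\mp u$. Then
\[u=u^++u^-,\qquad D_tu=\om_+u^++\om_-u^-,\qquad L_\pm u^\pm=\mp(2\jb D)^{-1}\cL_0u.\]
Hence a normalized $u$ satisfies
\begin{align}\label{eq:upm}
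\norm{u^\pm}_{U^\pm_\la}\les\rho^\pm_\la\la^{-n/2},\qquad\norm{L_\pm u^\pm}_{L^2}\les h_\la^{1/2}\la^{-n/2}.
\end{align}

\section{Uniform linear estimates}

We begin with free waves. The standard dispersive estimate for the Klein-Gordon equation (see for example \cite{BH}) shows that for $n\ge3$ the kernel $K$ of $e^{it\om}\tilde P_\la$ obeys
\begin{align}\label{eq:disp}
|K(t,x)|\les\la^n(1+h_\la|t|)^{-1}(1+\la^2\jb\la^{-3}|t|)^{-1/2}.
\end{align}

\begin{lem}\label{lem:free}
Let $f$ have frequency $\la$ and $\norm f_2=1$. Then
\begin{align}
\norm{e^{it\om}f}_{L^{\infty,2}_e}&\les c_\la^{-1/2}&&\text{if $\xi\cdot e\ges\la$ on the support of $\hat f$},\label{eq:smooth}\\
\norm{e^{it\om}f}_{L^{2,\infty}_e}&\les\la^{(n-1)/2}&&\text{if }\la\les1,\label{eq:max}\\
\norm{e^{it\om}f}_{L^2_tL^\infty_x}&\les\la^{(n-1)/2+1/8}&&\text{if }\la\ge1.\label{eq:end}
\end{align}
If $\{P_q\}$ is a smooth partition of frequency space into cubes of side $\nu\les\la$, then for $w$ of frequency $\la$,
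\begin{align}\label{eq:cube}
\Big\|\Big(\sum_q\norm{P_qw}_{L^4_x}^2\Big)^{1/2}\Big\|_{L^4_t}\les\nu^{(n-2)/4}\jb\la^{1/4}\norm w_{V^2}.
\end{align}
\end{lem}
\begin{proof}
Estimate \eqref{eq:smooth} follows from Plancherel's theorem and the change of variables $\xi\cdot e\mapsto\om(\xi)$. The kernel $K$ decays rapidly for $|x|\gg c_\la|t|$. So \eqref{eq:disp} gives $|K|\les\la^n(1+\la|x|)^{-3/2}$ if $\la\les1$, and $\norm K_{L^1_tL^\infty_x}\les\la^{n-1}\log(2\la)$ if $\la\ge1$. The $TT^*$ method yields \eqref{eq:max} and \eqref{eq:end}.

Estimate \eqref{eq:cube} is the improved Strichartz estimate of Klainerman and Tataru \cite{KT}. The Hessian of $\om$ has size $\jb\la^{-1}$ in the directions orthogonal to $\xi$. Stationary phase in two of them bounds the kernel of $e^{it\om}P_q\tilde P_\la$ by $\nu^{n-2}\jb\la|t|^{-1}$. Interpolation, $TT^*$ and Minkowski's inequality give \eqref{eq:cube} for free waves. It follows for $4$-atoms, and then for $V^2$.
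\end{proof}

\begin{lem}\label{lem:basic}
(1) We have $\norm g_{W_\la}+\norm g_{U_\la}\les\norm g_X$. The $2$-atoms of frequency $\la$ with bounded time support are bounded in $W_\la$.

(2) For $\chi\in C_c^\infty(\R)$, the operator $\chi(L/d)$ is bounded on $W_\la$ and $U_\la$, uniformly in $d$ and $\la$.

(3) Convolution with a finite measure on $\R^{1+n}$ is bounded on $W_\la$ and $U_\la$. Multiplication by $1_{t\ge0}$ is bounded on $W_\la$ and $N_\la$.
\end{lem}
\begin{proof}
Write $g$ as a superposition of modulated free waves and use \eqref{eq:smooth} and \eqref{eq:V2}. This bounds $\norm g_{W_\la}$. Also $|\jb{Lg,w}|\les\sum_dd\norm{Q_dg}_{L^2}d^{-1/2}\norm w_{V^2}$. For atoms we square-sum \eqref{eq:smooth}. This proves (1), and (3) is immediate.

For (2), $\chi(L/d)$ averages time translates of $e^{-it\om}w$, so it is bounded on $V^2$. Now multiply its symbol by a smooth cutoff to $\xi\cdot e\ges\la$, $|\xi|\les\la$. Fix $\tau$ and the components of $\xi$ orthogonal to $e$. As a function of $\xi\cdot e$, the symbol is a bump adapted to an interval of length $r=\min(\la,d/c_\la)$. Its kernel in $x\cdot e$ is thus $O(r\jb{r\,x\cdot e}^{-2})$, uniformly in the fixed variables. Plancherel's theorem in those variables gives the bound on $L_e^{\infty,2}$. The bound on $U_\la$ follows by duality.
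\end{proof}

The next lemma transfers estimates from free waves to $U_\la$. Let
\[\Phi(t,x)=h_\la\la^n(1+h_\la|t|+\la|x|)^{-10n}.\]
By Young's inequality, for $g\ge0$ with $\norm g_{L^2}=1$,
\begin{align}\label{eq:Phi}
\norm{\Phi*g}_{L^{\infty,2}_e}\les\la^{\frac12},\quad\norm{\Phi*g}_{L^{2,\infty}_e}\les h_\la^{\frac12}\la^{\frac{n-1}2},\quad\norm{\Phi*g}_{L^2_tL^\infty_x}\les\la^{\frac n2}.
\end{align}

\begin{lem}\label{lem:transfer}
Let $Z(v)=\sup_G|\jb{v,G}|$, where $G$ runs through a family of $L^2$ functions with bounded time supports. Suppose that $Z(v)\le A$ in each of the following cases:

(a) $v$ is a $2$-atom of frequency $\la$;

(b) $v=1_He^{it\om}\Pi_ef$, where $f$ has frequency $\la$, $\norm f_2\le1$, and $H\subset\R^n$ is a half-space with boundary $\{x\cdot e=a\}$;

(c) $|v|\le\Phi*g$, where $g\ge0$ and $\norm g_{L^2}\le h_\la^{-1/2}$.

\noindent Then $Z(u)\les A\norm u_{U_\la}$.
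\end{lem}
\begin{proof}
Take $A=1$, fix $G$, and let $w(t)=i\int_{-\infty}^te^{i(t-s)\om}\tilde P_\la G(s)\,ds$. We claim that $\norm w_{W_\la}\les1$. The $V^2$ bound is dual to (a).

Write $\Pi_ew=i(1_{t>0}K)*G$, where $K$ is now the kernel of $e^{it\om}\Pi_e\tilde P_\la$. On the support of its symbol, $e\cdot\nabla\om_\pm$ has sign $\pm$ and size $c_\la$. If $t$ and $\mp x\cdot e$ have opposite signs, then $|x+t\nabla\om|\ges|x|+c_\la|t|$. Integration by parts gives
\[1_{t>0}K=1_{\mp x\cdot e>0}K+E,\qquad|E|\les h_\la^{-1}\Phi.\]
On a hyperplane $x\cdot e=a$, the contribution of the first term equals $K*(1_HG)$ for a half-space $H$. This is a free wave, of norm $\les1$ by (b), so \eqref{eq:smooth} applies to it. For the second term, (c) gives $\norm{\Phi*|G|}_{L^2}\le h_\la^{1/2}$. Since $\Phi\les\Phi*\Phi$, \eqref{eq:Phi} yields
\[\norm{E*G}_{L_e^{\infty,2}}\les h_\la^{-1}\la^{1/2}h_\la^{1/2}=c_\la^{-1/2}.\]
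This proves the claim. Finally, let $\chi\in C_c^\infty$ equal $1$ near $0$. Since $u\in L^2$ and $Lw=\tilde P_\la G$, we have $\jb{u,G}=\lim_{T\to\infty}\jb{Lu,\chi(t/T)w}$. The functions $\chi(t/T)w$ are bounded in $W_\la$, and the lemma follows.
\end{proof}

To check (b) we use a commutator bound. Let $T$ be convolution in $x$ with a kernel $k$, let $r>0$, and let $v=e^{it\om}\Pi_ef$ be as in (b). If exactly one of $x$ and $x-y$ lies in $H$, then $|(x-y)\cdot e-a|\le|y|$. Hence, with $g=\jb{r(x\cdot e-a)}^{-1}|v|$,
\begin{align}\label{eq:comm}
|[T,1_H]v|\le(\jb{r\,\cdot}|k|)*_xg,\qquad\norm g_{L^2}\les(rc_\la)^{-1/2}.
\end{align}
The second bound comes from \eqref{eq:smooth}.

\begin{lem}\label{lem:U}
If $\norm u_{U_\la}\le1$, then $\norm u_{W_\la}\les1$, and $u$ satisfies the bounds \eqref{eq:max} and \eqref{eq:end}.
\end{lem}
\begin{proof}
Testing $Lu$ against $2$-atoms gives the $V^2$ bound. For the other bounds we apply Lemma \ref{lem:transfer}. The norms in \eqref{eq:max} and \eqref{eq:end} depend only on $|v|$, so (a)--(c) follow from Lemma \ref{lem:free} and \eqref{eq:Phi}. For $Z(v)=\norm{\Pi_{e'}\tilde P_\la v}_{L^{\infty,2}_{e'}}$, conditions (a) and (c) hold with $A\sim c_\la^{-1/2}$ for the same reasons. For (b), commute $\Pi_{e'}\tilde P_\la$ with $1_H$. By \eqref{eq:comm} with $r=\la$ and Young's inequality, the commutator contributes $\la^{1/2}(\la c_\la)^{-1/2}=c_\la^{-1/2}$.
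\end{proof}

We can now solve the damped equation. The symbol of $\cL$ is $p=-\tau^2+i\gamma\tau+|\xi|^2$. For $\xi\neq0$ its zeros in $\tau$ lie in the open upper half-plane. So the Fourier multiplier $\cL^{-1}=1/p$ is the forward solution operator.

\begin{lem}[Linear estimates]\label{lem:linear}
Uniformly under \eqref{eq:normal}, the following hold.

(1) $\norm{\cL^{-1}f}_S\les\norm f_N$.

(2) For $(z_0,z_1)\in\cB$ there is $u\in S$ with $\cL u=0$ on $t>0$, $(u,\p_tu)(0)=(z_0,z_1)$ and $\norm u_S\les\norm{(z_0,z_1)}_\cB$.

(3) $\sup_t\norm{(u,\p_tu)(t)}_\cB\les\norm u_S$.
\end{lem}
\begin{proof}
(1) Let $p_0$ be the symbol of $\cL_0$. Since $0\le2-\beta\le\alpha$,
\[|p|\ge\alpha|\tau|,\qquad|p-p_0|\le2\alpha|\tau|,\qquad|p_0|\le3|p|.\]
This controls the $L^2$ component of the norm. For the others, let $\norm w_{W_\la^\pm}\le1$ and put $w'=Q_{\le\eta d^\pm_\la}w$, with a small constant $\eta$. By \eqref{eq:V2},
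\begin{align}\label{eq:wprime}
\norm{w-w'}_{L^2}\les\rho^\pm_\la h_\la^{-1/2},
\end{align}
so $w-w'$ is handled by the $L^2$ component. On the Fourier support of $w'$ we have $|\tau|\sim d_\la^\pm$ and $|p_0|\sim\jb\la|s|$, where $s=\tau-\om_\pm$. Put $\kappa=\alpha d_\la^\pm/\jb\la$. Then $|p_0/p|\les|s|/\kappa$ and $|p_0/p-1|\les\kappa/|s|$. By \eqref{eq:V2},
\[\norm{(\overline{p_0/p})\,w'-Q_{>\kappa}w'}_X\les\sum_d\min(d/\kappa,\kappa/d)\les1.\]
Lemma \ref{lem:basic} shows that $(\overline{p_0/p})\,w'$ is bounded in $W_\la^\pm$, and (1) follows by duality.

(2) We may assume that the data have frequency $\la$ and $\norm{z_0}_2+\la^{-1}\norm{z_1}_2=1$. Let $\phi^\pm=\mp(2\jb D)^{-1}(iz_1+\om_\mp z_0)$, so that $\norm{\phi^\pm}_2\les\rho^\pm_\la$. Take $\psi$ even, with $\psi(0)=1$ and $\hat\psi\in C_c^\infty$. Put
\[v^\pm=\psi(d^\pm_\la t)e^{it\om_\pm}\phi^\pm,\qquad v=v^++v^-.\]
Then $v$ has Cauchy data $(z_0,z_1)$, and
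\[\norm{\cL v^\pm}_{L^1_tL^2_x}\les\jb\la\rho^\pm_\la,\qquad\norm{\cL v^\pm}_{L^2}\les\jb\la h_\la^{1/2}.\]
These bounds give $\norm{\cL v}_{N_\la}\les\jb\la$, except for the pairing of $\cL v^-$ with $w\in W_\la^+$ when $\la\ll1$. In that case $v^-$ has time frequency $O(\la^2)$, so it sees only $w-w'$, and \eqref{eq:wprime} applies. Now let $u=\cL^{-1}(1_{t<0}\cL v)$. By causality $u=v$ for $t\le0$. The bound follows from (1) and Lemma \ref{lem:basic}(3).

(3) This follows from \eqref{eq:upm} and Lemma \ref{lem:U}.
\end{proof}

\section{Nonlinear estimates}

We first prove three bilinear estimates.

\begin{lem}\label{lem:L2}
Let $u,v$ have frequencies $\la_1,\la_2$, each in $V^2_+$ or $V_-^2$. Then
\[\norm{P_{\la_3}(uv)}_{L^2}+\norm{P_{\la_3}(\bar uv)}_{L^2}\les\la_{\min}^{n/2-1}\jb{\la_{\max}}^{1/2}\norm u_{V^2}\norm v_{V^2}.\]
\end{lem}
\begin{proof}
Decompose into cubes of side $\la_{\min}$. If $\la_3=\la_{\min}$, each cube of $u$ interacts with $O(1)$ cubes of $v$. Otherwise one factor occupies $O(1)$ cubes, and the products with the cubes of the other are almost orthogonal. In both cases H\"older's inequality and \eqref{eq:cube} give the bound.
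\end{proof}

\begin{lem}\label{lem:trans}
Let $1\ll\mu\les\la$, $0<\theta\le1$, and let $\sigma_1,\sigma$ be signs. Let $\Pi,\Pi'$ be smooth cutoffs to sectors of aperture $O(\theta)$ at frequencies $\mu$ and $\la$. Assume $\angle(\sigma_1\xi,\sigma\xi')\ges\theta$ for $\xi$ and $\xi'$ in their supports. Then
\[\norm{e^{it\om_{\sigma_1}}\Pi f\cdot\Pi'w}_{L^2}\les\mu^{(n-1)/2}\log^{1/2}(2/\theta)\,\norm f_2\norm w_{V^2_\sigma}.\]
\end{lem}
\begin{proof}
Only the moduli of the factors matter. After removing $e^{it}$, conjugating if necessary and rescaling by $\mu$, both factors evolve by $e^{-it\phi(D)}$, where $\phi(\xi)=(\mu^{-2}+|\xi|^2)^{1/2}$. Their frequencies are $1$ and $\Lambda\ges1$, and their sectors are $\theta$-separated. Replace $w$ by $\Pi'w$, enlarge $\Pi'$ slightly, and assume $\norm w_{V^2}=1$.

Let $K$ be the kernel of $e^{-it\phi}\Pi\Pi^*$. By $TT^*$ it suffices to bound by $\log(2/\theta)$ the operator on $L^2$ with kernel
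\[w(t,x)K(t-s,x-y)\bar w(s,y).\]
By symmetry we take $t>s$. The part with $t-s\le1$ is bounded. Let $T_R$ be the part with $R\le t-s\le2R$, for dyadic $R\ge1$. Since $\Pi$ has an integrable kernel, \eqref{eq:disp} gives $|K|\les R^{-1}(1+R/\mu^2)^{-1/2}$ there. Therefore
\[\norm{T_R}\les(1+R/\mu^2)^{-1/2}.\]
It remains to prove $\norm{T_R}\les R^{-1/20}$ for $C\theta^{-10}\le R\le\mu^2$.

{\bf Step 1:} Localization. Let $\Gamma,\Gamma'$ be the images of the two sectors under $\nabla\phi$, and let
\[\Omega=\{(t,x):R\le t\le2R,\ \operatorname{dist}(x,t\Gamma)\le R^{3/5}\}.\]
If $R\le t\le2R$ and $(t,x)\notin\Omega$, each integration by parts in $K$ gains $R^{-1/5}$. So $|K|\les R^{-10n}$ there. Similarly, the kernel $K'$ of $e^{-it\phi}\Pi'\Pi'^*$ is $O(R^{-10n})$ when $|t|\le2R$ and $\operatorname{dist}(x,t\Gamma')\ge R^{3/5}$. In that case each integration by parts gains $\Lambda^{-1}R^{-1/5}$.

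{\bf Step 2:} Flux through $\Omega$. Let $(t,x),(s,y)\in\Omega$ with $t>s$, and let $v\in\Gamma'$. Since $R\le\mu^2$, we have $|x|=t+O(R^{3/5})$, and likewise for $y$. Also $|v|\le1$ and $\angle(x,v)\ges\theta$. Hence
\[(x-y-(t-s)v)\cdot\frac x{|x|}\ge|x|-|y|-(t-s)(1-c\theta^2)\ge c\theta^2(t-s)-CR^{3/5}.\]
So $K'(t-s,x-y)=O(R^{-10n})$ if $t-s\ge M:=C'\theta^{-2}R^{3/5}$. For $|t-s|\le M$ we use the $L^2_x$ bound. By $TT^*$ we get $\norm{1_\Omega e^{-it\phi}\Pi'g}_{L^2}^2\les M\norm g_2^2$.

For a $4$-atom $a=\sum1_{I_j}e^{-it\phi}g_j$ this gives
\[\norm{1_\Omega\Pi'a}_{L^2}^2\les\sum_j\min(M,|I_j\cap[R,2R]|)\norm{g_j}_2^2\le(MR)^{1/2}.\]
Thus $\norm{1_\Omega w}_{L^2}^2\les\theta^{-1}R^{4/5}$. The same holds for every translate of $\Omega$.

{\bf Step 3:} Conclusion. Restrict $s$ to an interval of length $R$, and integrate the square of the kernel of $T_R$ first in $(t,x)$. By Steps 1 and 2, the square of the Hilbert-Schmidt norm is
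\[\les R\cdot R^{-2}\theta^{-1}R^{4/5}\le R^{-1/10}.\]
The pieces for different intervals are almost orthogonal, so $\norm{T_R}\les R^{-1/20}$.
\end{proof}

\begin{lem}\label{lem:wave}
Let $1\ll\mu\ll\la$, $u\in U_\mu^\pm$, and $F\in\{u,\bar u\}$. If $w\in V^2_\sigma$ has frequency $\la$, then
\[\sum_{d\les\mu}d^{1/2}\norm{Q^\sigma_d(Fw)}_{L^2}\les\mu^{n/2}\norm u_{U_\mu^\pm}\norm w_{V^2_\sigma}.\]
\end{lem}
\begin{proof}
Normalize both norms to $1$. The terms with $d\le\mu^{1/2}$ are summable, because $\norm{Fw}_{L^2}\les\mu^{(n-1)/2+1/8}$ by Lemma \ref{lem:U}.

Let $d\ge\mu^{1/2}$ and $\theta_0=\eta(d/\mu)^{1/2}$, with $\eta$ small. The characteristic surface of $F$ is $\tau=\sigma_1|\xi|+O(1)$ for some sign $\sigma_1$. Make a Whitney decomposition in the angle between $\sigma_1\xi$ and $\sigma\xi'$, where $\xi'$ is the frequency variable of $w$:
\[Fw=B(F,w)+\sum_{\theta_0\le\theta\le1}\sum_j\Pi_j^\theta F\cdot\Pi_j'^\theta w.\]
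Here $B$ has a bounded symbol supported at angles $O(\theta_0)$. For each dyadic $\theta$, the pairs of sectors are $O(\theta)$ apart, are separated as in Lemma \ref{lem:trans}, and have bounded overlap.

On the support of $B$,
\[\sigma_1|\xi|+\sigma|\xi'|-\sigma|\xi+\xi'|=O(\mu\theta_0^2)\ll d.\]
So in $Q_dB(F,w)$ one of $u,w$ has modulation $\ges d$. We place that factor in $L^2$ and the other in $L^\infty_tL^2_x$. The Cauchy-Schwarz inequality in $\xi$ then gives
\[d^{1/2}\norm{Q_dB(F,w)}_{L^2}\les\mu^{n/2}\theta_0^{(n-1)/2}.\]

For fixed $\theta$ the products are almost orthogonal in $j$, since $\mu\ll\la$. We apply Lemma \ref{lem:transfer} to
\[Z(v)=\Big(\sum_j\norm{\Pi_jv\cdot\Pi_j'w}_{L^2}^2\Big)^{1/2},\]
reflecting the sectors $\Pi_j$ if $F=\bar u$. We claim that $A\sim\mu^{(n-1)/2}\log^{1/2}(2/\theta)$ is admissible. Condition (a) follows from Lemma \ref{lem:trans}, and (c) from Bernstein's inequality. For (b), commute $\Pi_j$ with $1_H$ and use \eqref{eq:comm} with $r=\mu\theta$. The kernel $k$ of $\Pi_j$ satisfies $\norm{\jb{r\,\cdot}k}_2\les\mu^{n/2}\theta^{(n-1)/2}$. Therefore
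\[\Big\|\sup_j\norm{[\Pi_j,1_H]v}_{L^\infty_x}\Big\|_{L^2_t}\les\mu^{n/2}\theta^{(n-1)/2}(\mu\theta)^{-1/2}\le\mu^{(n-1)/2}.\]
Since $\sum_j\norm{\Pi_j'w(t)}_2^2\les1$, this proves (b).

Summing in $\theta$ gives $d^{1/2}\norm{Q_d(Fw)}_{L^2}\les\mu^{n/2}\theta_0\log^{3/2}(2/\theta_0)$, which is summable in $d$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $u$ be normalized at frequency $\mu$, and let $F$ be $u^\pm$ or its conjugate. For either sign $\sigma$, the map $g\mapsto P_\nu(Fg)$ sends $W_\la^\sigma$ to $W_\nu^\sigma$ and $U_\la^\sigma$ to $U_\nu^\sigma$ with norm $\les\Theta$ in the following cases:

(I) $\mu\ll\la\sim\nu$, with $\Theta=1$;

(II) $\max(\la,\nu)\sim\mu\les1$ and $F\in\{u^-,\overline{u^-}\}$, with $\Theta=(\la_{\min}/\mu)^{n/2-1}$.
\end{lem}
\begin{proof}
We drop $\sigma$. Let $h_1=C\max(\mu c_{\max(\la,\nu)},d_\mu^\pm)$, where $\pm$ is the branch of $F$. Then $|\om(\xi+\xi')-\om(\xi')|\le h_1$ for the frequencies involved. Decompose $F=\sum_{h\ge h_1}F_h$ dyadically in time frequency, with $|\tau|\les h_1$ for $F_{h_1}$ and $|\tau|\sim h$ for the other pieces. Put $\Theta_h=(h_1/h)^{1/2}\Theta$. We bound the contribution of $F_h$ by $\Theta_h$.

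{\bf Step 1:} Low modulations. We claim that
\begin{align}\label{eq:low}
\la_{\min}^{n/2}\norm{F_h}_{L^\infty_tL^2_x}\les\Theta_h,\qquad\norm{P_\nu(F_hQ_{\le Ch}w)}_X\les\Theta_h\norm w_{W_\la}.
\end{align}
The function in the second estimate has modulation $\les h$, so its $X$ norm is at most a constant times $h^{1/2}$ times its $L^2$ norm.

For $h>h_1$, \eqref{eq:upm} gives $\norm{F_h}_{L^2}\les\mu^{-n/2}h_\mu^{1/2}h^{-1}$. Both estimates follow by Bernstein's inequality.

For $h=h_1$ the first estimate follows from \eqref{eq:upm} and Lemma \ref{lem:U}. In case (II) we have $h_1\sim\mu^2$, and the second follows from Lemma \ref{lem:L2}. In case (I) with $\mu\gg1$ it follows from Lemma \ref{lem:wave}. In case (I) with $\mu\les1$, we use Lemma \ref{lem:U} and Lemma \ref{lem:basic}(2):
\[\norm{F_{h_1}Q_{\le Ch_1}w}_{L^2}\le\sum_e\norm{F_{h_1}}_{L^{2,\infty}_e}\norm{\Pi_eQ_{\le Ch_1}w}_{L^{\infty,2}_e}\les\rho^\pm_\mu(\mu c_\la)^{-1/2}\norm w_{W_\la}.\]
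This suffices. Indeed, $h_1\sim\mu c_\la$ on the branch $-$, while $h_1\sim1$ and $\rho^+_\mu\les(\mu c_\la)^{1/2}$ on the branch $+$.

By Lemmas \ref{lem:basic} and \ref{lem:U}, \eqref{eq:low} settles the low modulations in both $W$ and $U$.

{\bf Step 2:} High modulations in $W$. Let $\norm w_{W_\la}=1$ and $g=Q_{>Ch}w$. Then $\norm g_{W_\la}\les1$ and $\norm g_{L^2}\les h^{-1/2}$. By \eqref{eq:low} and the Cauchy-Schwarz inequality in frequency, $P_\nu F_h\tilde P_\la$ has norm $\les\Theta_h$ on $L^2_x$. This remains true if a bounded bilinear symbol is inserted. Hence
\[M(t)=e^{-it\om}P_\nu F_h(t)\tilde P_\la e^{it\om}\]
satisfies $\norm M\les\Theta_h$ and $\norm{M'}\les h\Theta_h$.

Put $\tilde g=e^{-it\om}g$. The increment of $M\tilde g$ over an interval $I_j=[t_j,t_{j+1}]$ is
\[\les\Theta_h\big(\norm{\tilde g(t_{j+1})-\tilde g(t_j)}_2+\min(1,h|I_j|)\norm{\tilde g(t_j)}_2\big).\]
Let $J_j$ be the initial segment of $I_j$ of length $\min(|I_j|,1/h)$. Choose $s_j\in J_j$ where $\norm{\tilde g}_2^2$ is at most its mean over $J_j$. Then
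\[\min(1,h|I_j|)^2\norm{\tilde g(t_j)}_2^2\le2\norm{\tilde g(t_j)-\tilde g(s_j)}_2^2+2h\int_{J_j}\norm g_2^2\,dt.\]
Summing in $j$ gives $\norm{P_\nu(F_hg)}_{V^2}\les\Theta_h$.

For the smoothing norm, Bernstein's inequality gives $\norm\cdot_{L^{\infty,2}_e}\les\nu^{1/2}\norm\cdot_{L^2}$ at frequency $\nu$. In case (II) this is enough, because $h\ges h_\nu$. In case (I) write
\[\Pi_eP_\nu(F_hg)=F_h\Pi_eP_\nu g+[\Pi_eP_\nu,F_h]g.\]
For the first term use $\norm{F_h}_{L^\infty}\les\Theta_h$. The commutator has symbol $O(\mu/\la)$ and $h\ge\mu c_\la$, so it contributes $\la^{1/2}(\mu/\la)\Theta_hh^{-1/2}\les c_\la^{-1/2}\Theta_h$. This proves the bound on $W$.

{\bf Step 3:} High modulations in $U$. Let $\norm v_{U_\la}=1$ and $g=Q_{>Ch}v$. Then
\[LP_\nu(F_hg)=P_\nu(F_hLg)+P_\nu[L,F_h]g.\]
The hypotheses are symmetric in $\la$ and $\nu$. So the first term is $O(\Theta_h)$ in $(W_\nu)'$, by duality and the bound on $W$ for $\bar F_h$. The second term has $L^2$ norm $\les h^{1/2}\Theta_h$ and modulation $\ges h$. By \eqref{eq:V2} it is also $O(\Theta_h)$ in $(W_\nu)'$.
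\end{proof}

The next lemma takes the place of the algebra property in \cite{GH}.

\begin{lem}[Module property]\label{lem:module}
We have $\norm{uf}_N+\norm{\bar uf}_N\les\norm u_S\norm f_N$.
\end{lem}
\begin{proof}
Let $u$ be normalized at frequency $\mu$, and let $F$ be $u^\pm$ or its conjugate. Let $f$ have frequency $\nu$ and $b_\nu\norm f_{N_\nu}\le1$, so that $\norm f_{L^2}\le\ell_\nu^{-1}$. We estimate $b_\la\norm{P_\la(Ff)}_{N_\la}$.

If $\mu\ll\la$, then $\nu\sim\la$. The bound $O(1)$ follows from $\norm F_{L^\infty}\les1$ and, by duality, from Lemma \ref{lem:mult}(I).

If $\mu\ges\la$, then $\max(\la,\nu)\sim\mu$. We prove the summable bound $(\la/\mu)^{\min(n-2,\,n/2)}$. The $L^2$ component is
\[\les\ell_\la\ell_\nu^{-1}(\la_{\min}/\mu)^{n/2}\les(\la/\mu)^{n/2}.\]
For the other components, let $\norm w_{W_\la^\sigma}\le1$ and $J=b_\la(\rho_\la^\sigma)^{-1}|\jb{f,\tilde P_\nu(\bar Fw)}|$. Lemma \ref{lem:L2} gives
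\[J\les\frac{\rho^\pm_\mu}{\rho^\sigma_\la}\,b_\la\ell_\nu^{-1}\mu^{-n/2}\la_{\min}^{n/2-1}\jb\mu^{1/2}\les\frac{\rho^\pm_\mu}{\rho^\sigma_\la}\,\frac{c_\la}{c_\mu}\Big(\frac\la\mu\Big)^{n-2}.\]
The last inequality is checked separately for $\nu\les\la\sim\mu$ and for $\la\les\nu\sim\mu$. This suffices unless $\sigma=+$, $F$ is on the branch $-$, and $\mu\le1$. In that case Lemma \ref{lem:mult}(II) gives
\[J\les\frac{b_\la c_\nu}{c_\la b_\nu}\Big(\frac{\la_{\min}}\mu\Big)^{n/2-1}\sim\Big(\frac{\la\la_{\min}}{\nu\mu}\Big)^{n/2-1}\sim\Big(\frac\la\mu\Big)^{n-2}.\qedhere\]
\end{proof}

\begin{lem}[Null form estimate]\label{lem:nullest}
We have $\norm{\q(u,v)}_N\les\norm u_S\norm v_S$.
\end{lem}
\begin{proof}
Let $u,v$ be normalized at frequencies $\la_1\le\la_2$, and let $\nu\les\la_2$ be the output frequency. Put
\[\Xi=\ell_\nu(\la_1\la_2)^{1-n/2}\la_{\min}^{n/2-1}\jb{\la_2}^{1/2}.\]
If $\nu\sim\la_2$, then $\Xi\sim1$. If $\nu\ll\la_2$, only $\la_1\sim\la_2$ contributes, and then $\Xi\les(\nu/\la_2)^{1/2}$. So $\Xi$ is summable in $\nu$.

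By \eqref{eq:upm}, $\nabla_{t,x}u$ is a sum of two terms of size $\la_1^{1-n/2}$ in $V^2_\pm$, and similarly for $v$. Lemma \ref{lem:L2} gives $\ell_\nu\norm{P_\nu\q(u,v)}_{L^2}\les\Xi$, which bounds the $L^2$ component.

Now let $\norm w_{W_\nu^\sigma}\le1$ and $\rho=\rho_\nu^\sigma$. By \eqref{eq:wprime} we may replace $w$ by $w'=Q_{\le\eta d_\nu^\sigma}w$. We apply \eqref{eq:null}. Its last two terms are controlled in $N$ by Lemma \ref{lem:module}. It remains to prove $I(uv)\les\Xi$, where
\[I(g)=b_\nu\rho^{-1}|\jb{P_\nu g,\cL_0w'}|.\]

We use two bounds for $I$. Since $\norm{\cL_0w'}_{L^2}\les\jb\nu(d_\nu^\sigma)^{1/2}$, we have
\begin{align}\label{eq:I1}
I(g)\les\ell_\nu\nu^2\rho^{-2}\norm{P_\nu g}_{L^2}.
\end{align}
With Lemma \ref{lem:L2} this gives
\begin{align}\label{eq:I2}
I(u^{\sigma_1}v^{\sigma_2})\les\frac{\nu^2}{\rho^2}\,\frac{\rho_{\la_1}^{\sigma_1}\rho_{\la_2}^{\sigma_2}}{\la_1\la_2}\,\Xi.
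\end{align}
The second bound is that, for either sign,
\begin{align}\label{eq:I3}
I(g)\les\nu^{n/2}\rho^{-1}\norm{P_\nu g}_{U^\pm_\nu}.
\end{align}
For the sign $\sigma$, this holds because $\norm{L_{-\sigma}w'}_{W_\nu^\sigma}\les\jb\nu$ by Lemma \ref{lem:basic}. For the sign $-\sigma$, note that $|\tau-\om_{-\sigma}|\sim\jb\nu$ on the Fourier support of $w'$. The part of $P_\nu g$ in this region has $L^2$ norm $\les\jb\nu^{-1/2}\norm{P_\nu g}_{U_\nu^{-\sigma}}$, and \eqref{eq:I3} follows.

{\bf Case 1:} $\sigma=-$, or $\la_2\ges1$.

If $\la_1\sim\la_2$, then $\nu/\rho\les\la_2$, and \eqref{eq:I2} suffices. If $\la_1\ll\la_2$, then $\nu\sim\la_2$ and $\rho\sim1$. Lemma \ref{lem:mult}(I) gives $\norm{P_\nu(uv^\pm)}_{U_\nu^\pm}\les\la_2^{-n/2}$, and \eqref{eq:I3} suffices.

{\bf Case 2:} $\sigma=+$ and $\la_2\ll1$.

Now $\rho=\nu$. The term $u^+v^+$ is bounded by \eqref{eq:I2}.

For $u^-v^-$, observe that $w'$ has time frequency close to $2$. So one factor, say the one of frequency $\la_i$, has modulation $\ges1$. By \eqref{eq:upm} its $L^2$ norm is $\les\la_i^{1-n/2}$. The other factor has norm $\les\la_j^{-n/2}$ in $L_t^\infty L_x^2$. Bernstein's inequality and \eqref{eq:I1} give
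\[I(u^-v^-)\les\ell_\nu\la_{\min}^{n/2}\la_i^{1-n/2}\la_j^{-n/2}\les\Xi.\]

In each mixed term, let $\mu$ be the frequency of the factor on the branch $-$, and $\la$ that of the factor on the branch $+$. The latter has norm $\les\la^{1-n/2}$ in $U_\la^+$. Lemma \ref{lem:mult} applies in one of its two cases, and in both $\Theta\sim(\la_{\min}/\mu)^{n/2-1}$. So \eqref{eq:I3} gives $I\les(\nu/\la)^{n/2-1}\Theta\sim\Xi$.
\end{proof}

The last two lemmas yield the estimate for the nonlinearity.

\begin{lem}[Nonlinear estimates]\label{lem:nonlinear}
If $\tilde u_j$ denotes $u_j$ or $\bar u_j$, then
\[\norm{\tilde u_1\cdots\tilde u_{k-2}\,\q(u_{k-1},u_k)}_N\le C^k\prod_{j=1}^k\norm{u_j}_S.\]
\end{lem}

\section{The limit behaviour}

After a rotation we may take $p=(0,0,1)$. The space $\dot B^{n/2}_{2,1}$ is an algebra, and it acts by multiplication on $\dot B^{n/2-1}_{2,1}$. So the stereographic projection is bi-Lipschitz between small data sets in $\cB$, and Theorem \ref{thm:main} reduces to the following statement. We write $y=\e\p_tz$.

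\begin{thm}\label{thm:z}
Let $n\ge3$. There is $\delta>0$ such that for every $(\e,\alpha,\beta)\in\mathcal P$ and $\norm\phi_\cB\le\delta$, equation \eqref{eq:z} has a solution with data $\phi$ and $(z,y)\in C([0,\infty);\cB)$. It is Lipschitz in $\phi$, uniformly in $t$ and in the parameters. It takes values in $H^\infty$ if $\phi\in H^\infty$. For every $T>0$, $z\in C([0,T];\dot B^{n/2}_{2,1})$ depends continuously on the parameters and on $\phi$.
\end{thm}

\begin{proof}
Put $F(z)=2\bar z/(1+|z|^2)$, and expand $z=\sum_{k\ge1}z^{(k)}$ formally in powers of $\phi$. Thus $z^{(1)}$ is the linear solution. For $k>1$, $z^{(k)}$ solves the linear equation with zero data, with forcing equal to the part of degree $k$ of $F(z)(y^2-\nabla z\cdot\nabla z)$.

Assume first that $\hat\phi$ has compact support. Then so does the spatial Fourier transform of each $z^{(k)}$, and $z^{(k)}$ is obtained by solving a linear ordinary differential equation in a Banach space. We show that
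\begin{align}\label{eq:picard}
\sup_{t\ge0}\norm{(z^{(k)},y^{(k)})(t)}_\cB\le(C\norm\phi_\cB)^k
\end{align}
on all of $\mathcal P$, and that $z^{(k)}$ is continuous in the parameters.

{\bf Step 1:} $\e>0$ and $\alpha>0$.

Conjugation preserves \eqref{eq:z} and replaces $\gamma$ by $\bar\gamma$, so we may assume $\beta\ge0$. With $r=2\e/|\gamma|$, the substitution $x=rx'$, $t=\e rt'$ leads to \eqref{eq:normal}. It changes the $\cB$ norm of $(z,y)$ by at most a fixed factor.

Extend $z^{(1)}$ to all times by Lemma \ref{lem:linear}(2). For $k>1$, extend $z^{(k)}$ as $\cL^{-1}$ applied to $1_{t\ge0}$ times its forcing. By Lemmas \ref{lem:basic}(3), \ref{lem:linear} and \ref{lem:nonlinear}, the norms $\norm{z^{(k)}}_S$ are dominated by the terms of the power series $x=x(s)$ which solves
\[x=Cs+\frac{Cx^3}{1-Cx^2},\qquad s=\norm\phi_\cB.\]
This series has a positive radius of convergence. Lemma \ref{lem:linear}(3) now gives \eqref{eq:picard}.

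{\bf Step 2:} $\e>0$ and $\alpha\ge0$.

For $\e>0$, the differential equations for $(z^{(j)},y^{(j)})_{j\le k}$ depend continuously on the parameters. Hence so do their solutions on $[0,T]$. Letting $\alpha\to0$ extends \eqref{eq:picard} to $\alpha=0$, including the case $\gamma=0$.

{\bf Step 3:} $\e\to0$ and $\gamma\to\gamma_0\ne0$.

Fix $\phi$, $k$ and $T$. We work with functions in $\dot B_{2,1}^{n/2}$ whose Fourier supports lie in a fixed large ball, where $\nabla$ is a bounded operator. By \eqref{eq:picard}, $z^{(j)}$ and $y^{(j)}$ are uniformly bounded in this space for $j\le k$. The following identities are read degree by degree, up to degree $k$.

Equation \eqref{eq:z} says that
\[\e\p_ty+\gamma\p_tz=R,\qquad R=\Delta z+F(z)(y^2-\nabla z\cdot\nabla z)=O(1).\]
Thus $\e^2\p_ty=-\gamma y+\e R$ and $\e^2\p_tz=\e y$. Consequently
\[\e^2\p_t\big(F(z)y^2\big)=-2\gamma F(z)y^2+O(\e).\]
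So the time integral of $F(z)y^2$ is $O(\e)$, although $y$ need not be small. Integrating the equation, we obtain
\[\gamma\big(z(t)-z(0)\big)=\int_0^t\big(\Delta z-F(z)\nabla z\cdot\nabla z\big)\,ds+O(\e),\qquad0\le t\le T.\]
For $\e=0$ the same identity holds with no error term. By induction on the degree and Gronwall's inequality, $z^{(k)}$ converges uniformly on $[0,T]$ to the corresponding term for the parameters $\e=0$, $\gamma=\gamma_0$. This proves continuity on all of $\mathcal P$, and extends \eqref{eq:picard} to $\e=0$.

{\bf Step 4:} Summation.

By polarization, $(z^{(k)},y^{(k)})$ is the diagonal of a symmetric real $k$-linear map of $\phi$, of norm at most $(C')^k$. This map extends to all of $\cB$ by density. For small $\delta$ the series converges in $L^\infty([0,\infty);\cB)$, uniformly on $\mathcal P\times\{\norm\phi_\cB\le\delta\}$. Its sum is therefore uniformly Lipschitz in $\phi$, and it inherits the continuity in the parameters. The series for $\nabla z$ and $y$ converge in $L^\infty_tL^n_x$, so the sum solves \eqref{eq:z} in the sense of distributions.

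Finally let $\phi\in H^\infty$. The multilinear maps commute with translations. By the Leibniz rule, $j$ spatial derivatives of the $k$th term cost at most $C(j,\phi)k^j$. So all spatial derivatives of $(z,y)$ lie in $C([0,\infty);\cB)$. The right side of \eqref{eq:z} is then $G\bar z$, where $G$ and its spatial derivatives lie in $C([0,\infty);\dot B^{n/2}_{2,1})$. The linear equation with this right side preserves $H^\infty$, and its solutions in $\cB$ are unique. Hence $z$ takes values in $H^\infty$.
\end{proof}

Solutions in $H^\infty$ are unique by the classical energy method; see \cite{McG} for Schr\"odinger maps. Since such data are dense, this completes the proof of Theorem \ref{thm:main}.

\end{document}
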